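\documentclass[aps,prl,twocolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\half}{\tfrac12}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Linear response limits the length of time's arrow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much time asymmetry can a given dissipation buy? Feng and Crooks measured asymmetry by the Jensen-Shannon divergence $A$ between forward and reverse trajectories, and bounded it by the hysteresis $h$. We find the exact maximum of $A$, given the mean forward and reverse dissipations, for any number of independent parts. We then prove that if the work is infinitely divisible, as in the limit of many small parts, $A$ never exceeds its linear response value at the same hysteresis, however far the system is from equilibrium. For finitely many parts with hystereses $h_i$, the excess is at most $\sum_i h_i^2/16$. We also find the sharp bound for out-and-back protocols with arbitrary Markov dynamics. To leading order, bringing $A$ within $\epsilon$ of one bit costs $h=\ln(1/\epsilon)$ in general, twice that for out-and-back protocols, and four times that for infinitely divisible work.
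\end{abstract}
\maketitle

Ink spreads through water and a struck bell falls silent. A film of either event is easy to orient, because the event dissipates an enormous multiple of the thermal energy. A molecule has only a few $k_\mathrm{B}T$ to spend, and then it matters how the money is spent. The same dissipation may be released in one stroke or shared among many small events, and the two choices need not distinguish past from future equally well.

Feng and Crooks~\cite{FC} quantified this distinction by the time asymmetry $A$, the Jensen-Shannon divergence between an experiment and its time reverse. In terms of the hysteresis $h$, they gave the bounds $A\le h/4$ (due to Taneja) and $A\le\ln[2/(1+e^{-h})]$. Their RNA pulling data lay near a lower curve $A_{\LR}(h)$, that of Gaussian work distributions, or linear response. This curve is not a universal limit: Brown and Sivak found a driven particle that exceeds it~\cite{BS}. Sharp inequalities between two divergences are now well understood~\cite{HV,Nishiyama}, and the best bound on $A$ from one mean dissipation is known~\cite{DGW}. With two constraints, general theory reduces the problem to an optimization over four-point distributions~\cite{GSS}. None of these bounds uses the structure of the system or of the protocol.

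Here, we solve the two-constraint problem, in a form that survives the combination of independent systems. This gives a sharp bound for any number of parts, Eq.~(\ref{eq:parts}), and another for out-and-back protocols, Eq.~(\ref{eq:trip}). It also leads to our main result, Eq.~(\ref{eq:main}): for infinitely divisible work, the linear response curve is an exact upper bound.

Let $P$ be the distribution of trajectories under the forward protocol, and $Q$ that of the time-reversed trajectories of the conjugate protocol. Both experiments start in equilibrium, so the dissipation is a log likelihood ratio, $S=\beta(W-\Delta F)=\ln(dP/dQ)$~\cite{Crooks}. The mean forward and reverse dissipations are $D=\langle S\rangle_P$ and $\tilde D=-\langle S\rangle_Q$, which we take to be finite and nonzero. The hysteresis is $h=\half(D+\tilde D)$, and $A=\JS(P;Q)$.

We describe an experiment by the measure $m(ds)=e^{-s/2}P(S\in ds)$ and write $m[f]=\int f\,dm$. Then
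\begin{equation}
m[e^{\pm s/2}]=1,\quad m[se^{s/2}]=D,\quad m[se^{-s/2}]=-\tilde D .
\label{eq:mom}
\end{equation}
Conversely, every positive measure with $m[e^{\pm s/2}]=1$ defines an experiment, and has $m[1]\le1$. The uncertainty that remains about the direction of time is
\begin{align}
\epsilon&\equiv\ln2-A=m[K],\notag\\
K(s)&=\half e^{s/2}\ln(1+e^{-s})+\half e^{-s/2}\ln(1+e^{s}).
\end{align}
With $L=\tfrac14-\partial_s^2$, differentiation gives
\begin{equation}
LK=\tfrac14\sech\tfrac s2,\qquad L^2K=\tfrac18\sech^3\tfrac s2>0 .
\label{eq:L}
\end{equation}
The first identity yields a known Fourier representation~\cite{FT},
\begin{equation}
K(s)=\int\hat K(k)e^{iks}dk,\qquad \hat K(k)=\frac{\sech\pi k}{1+4k^2}.
\label{eq:F}
\end{equation}
Setting $s=0$ in $K$ and in Eq.~(\ref{eq:L}) gives, with $u=\tfrac14+k^2$,
\begin{equation}
\int\! k^2\hat K=\frac{1-\ln2}{4},\quad \int\! k^4\hat K=\frac{\ln2}{16},\quad \int\! u^2\hat K=\frac18 .
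\label{eq:kmom}
\end{equation}
In linear response $S$ is normal with mean $h$ and variance $2h$, so that
\begin{equation}
\ln2-A_{\LR}(h)=e^{-h/4}M(h),\quad M(h)=\!\int\!\hat Ke^{-hk^2}dk .
\label{eq:LR}
\end{equation}

The four functions in Eq.~(\ref{eq:mom}) span the null space $\mathcal V$ of $L^2$. We can therefore use the classical interpolation argument for Chebyshev systems~\cite{KS}. Let $F$ be smooth with $L^2F>0$, and fix $s_1\le s_2$. Let $g\in\mathcal V$ match $F$ and $F'$ at both points, or match $F$ through its third derivative if $s_1=s_2$. Then
\begin{equation}
F\ge g,\quad\text{with equality only at $s_1$ and $s_2$.}
\label{eq:interp}
\end{equation}
To see this, write $L^2$ as a product of four factors $e^{\pm s/2}\partial_se^{\mp s/2}$. By Rolle's theorem, each factor reduces the number of zeros, counted with multiplicity, by at most one. A nonzero member of $\mathcal V$ thus has at most three zeros, so $g$ exists. Applying the factors in turn to $F-g$, which has at least four zeros, ends in a function with none. The successive functions therefore have exactly $4,3,2,1,0$ zeros. Beyond its last zero, each has the sign of the next. Hence $F-g$ is positive for $s>s_2$, and it never changes sign because its zeros have even order.

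Suppose now that $S=S_1+\dots+S_n$ is a sum of independent terms, each obeying $\langle e^{-S_i}\rangle_P=1$, with mean dissipations $D_i$ and $\tilde D_i$. The terms may come from separate molecules, or from stages separated by equilibration. The case $n=1$ is a completely general experiment. Let $d$ denote the binary relative entropy, and choose $0<q_i<p_i<1$ such that
\begin{equation}
d(p_i\|q_i)=D_i,\qquad d(q_i\|p_i)=\tilde D_i .
\end{equation}
A solution exists: along the curve $d(p\|q)=D_i$, the value of $d(q\|p)$ runs continuously from $0$ to $\infty$ as $p$ runs from $0$ to $1$. Our first result is
\begin{equation}
A\le\JS\Big(\bigotimes_i\mathrm{Bern}(p_i)\,;\,\bigotimes_i\mathrm{Bern}(q_i)\Big),
\label{eq:parts}
\end{equation}
with equality if and only if every $S_i$ takes two values. The bound is attained by two-state systems quenched from equilibrium occupancy $p_i$ to $q_i$.

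The proof replaces one part at a time, as in information combining for symmetric channels~\cite{SSZ}. The measure $m$ is the convolution of the $m_i$. Thus $\epsilon=m_1[F]$, where $F$ is a positive combination of translates of $K$, and so $L^2F>0$. Let $m_1^*$ be the two-point measure of the pair $(p_1,q_1)$, and let $g$ interpolate $F$ at its atoms. By Eq.~(\ref{eq:mom}), $m_1$ and $m_1^*$ agree on $\mathcal V$. Therefore
\begin{equation}
m_1[F]\ge m_1[g]=m_1^*[g]=m_1^*[F],
\end{equation}
with equality only if $m_1=m_1^*$. Repeating the step for each part proves Eq.~(\ref{eq:parts}). The equality condition also shows that $(p_i,q_i)$ is unique.

The two-divergence bounds are limiting cases of $n=1$. Letting $\tilde D\to\infty$ gives the bound of Ref.~\cite{DGW}. Symmetrizing $m$ under $s\to-s$ preserves $A$ and $h$ and makes $D=\tilde D$. This gives $A\le A_1(h)$, a binary bound of the familiar type~\cite{HV,Nishiyama}, where
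\begin{align}
A_n(h)&=\JS\big(\mathrm{Bin}(n,p)\,;\,\mathrm{Bin}(n,1-p)\big),\notag\\
h&=n(2p-1)\ln\frac p{1-p}.
\end{align}

Equation~(\ref{eq:parts}) also constrains systems that have no independent parts. Consider an out-and-back protocol, $\lambda(t)=\lambda(\tau-t)$, such as one cycle of stretching and releasing a molecule. Allow any continuous-time Markov dynamics whose state is even under time reversal. No equilibration is required at the turning point. Then
\begin{equation}
A\le A_2(h).
\label{eq:trip}
\end{equation}
Indeed, the protocol is its own conjugate, so the state $\xi$ at time $\tau/2$ has the same law under $P$ and $Q$. Given $\xi$, the two half trajectories, each read outward from the midpoint, are independent. Call their laws $U_\xi$ and $V_\xi$. Time reversal exchanges them. Let $m_\xi$ be the measure of the pair $(U_\xi,V_\xi)$, with hysteresis $h_\xi$ and transform $\psi_\xi(k)=m_\xi[e^{iks}]$. Averaging over $\xi$, we have $h=2\langle h_\xi\rangle$ and
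\begin{equation}
\epsilon=\int\hat K\,\langle|\psi_\xi|^2\rangle\,dk\ge\int\hat K\,\langle\mathrm{Re}\,\psi_\xi\rangle^2dk .
\end{equation}
The right side is the uncertainty of two independent copies of the symmetrized measure $\langle m_\xi\rangle$, each with $D_i=\tilde D_i=h/2$. Now apply Eq.~(\ref{eq:parts}). The bound is approached by quenching a two-state system from occupancy $p$ to $1-p$, letting it relax, and quenching it back.

We next let the parts become numerous and small. The limiting laws of $S$ are infinitely divisible. They need not be Gaussian, since each part may dissipate a large amount with a small probability. Such laws also arise exactly, for example when an ideal solution with a Poisson number of solute molecules is driven by an arbitrary protocol. Our main result is that for every infinitely divisible $S$,
\begin{equation}
A\le A_{\mathrm{Poi}}(D,\tilde D)\le A_{\LR}(h).
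\label{eq:main}
\end{equation}
Here $A_{\mathrm{Poi}}$ is the asymmetry of the Poisson experiment with the same two dissipations, defined below. Both $A_{\mathrm{Poi}}$ at fixed $(D,\tilde D)$ and $A_{\LR}$ at fixed $h$ are attained, and $A=A_{\LR}(h)$ only if $S$ is Gaussian.

For $a\neq0$, define
\begin{equation}
\G_a[F]=\frac{F(a)-F(0)\cosh\frac a2-2F'(0)\sinh\frac a2}{a\sinh\frac a2},
\end{equation}
and let $\G_0[F]=-LF(0)$ be its limit. The numerator equals $-\int_0^a2\sinh\frac{a-s}2\,LF(s)\,ds$. Since $4(\cosh\frac a2-1)\le a\sinh\frac a2$, it follows that
\begin{equation}
\big|\G_a[e^{iks}]\big|\le u .
\label{eq:G}
\end{equation}
The L\'evy-Khintchine formula~\cite{Sato}, with the normalization $m[e^{\pm s/2}]=1$, reads
\begin{equation}
m[e^{zs}]=\exp\int\omega(da)\,\G_a[e^{zs}],\qquad|\mathrm{Re}\,z|\le\half .
\label{eq:LK}
\end{equation}
Here $\omega(\{0\})$ is half the variance of the Gaussian component of $S$. Away from zero, $\omega$ is $ae^{-a/2}\sinh\frac a2$ times the L\'evy measure. Every finite positive $\omega$ defines an experiment.

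We have $\G_a[e^{\pm s/2}]=0$ and $\G_a[se^{\pm s/2}]=\ell(a)\pm1$, where $\ell(a)=\coth\frac a2-\frac2a$ increases from $-1$ to $1$. Differentiating Eq.~(\ref{eq:LK}) at $z=\pm\half$ shows that $\omega$ has mass $h$ and that $\int\ell\,d\omega=\half(D-\tilde D)$. The Poisson experiment is the one with $\omega=h\delta_b$, where
\begin{equation}
\ell(b)=(D-\tilde D)/(D+\tilde D).
\end{equation}
Its dissipation is a constant plus $b$ times a Poisson count, and is Gaussian if $b=0$.

To prove the first inequality of Eq.~(\ref{eq:main}), let $m_r$ correspond to $r\omega+(1-r)h\delta_b$, with $0\le r\le1$. Equations~(\ref{eq:F}) and~(\ref{eq:G}) allow us to differentiate:
\begin{equation}
\frac{d}{dr}m_r[K]=\int\omega(da)\,\G_a[F]-h\,\G_b[F],
\end{equation}
where $F(s)=m_r[K(s+\cdot)]$ obeys $L^2F>0$. Let $g$ interpolate $F$ at $0$ and $b$. The right side vanishes on $\mathcal V$, so we may replace $F$ by $F-g$. By Eq.~(\ref{eq:interp}) and the exact orders of the zeros, $\G_a[F-g]$ is zero for $a=b$ and positive otherwise. Hence $\epsilon$ increases with $r$, strictly unless $\omega=h\delta_b$.

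The second inequality takes more work. By reflection, it suffices to treat $\omega=h\delta_a$ with $a>0$. Put
\begin{equation}
t=\frac a2,\qquad c=\frac{2h}{a^2},\qquad\zeta=\frac1a\ln\frac{\sinh t}{t},
\end{equation}
and let $X=a(N-c)$, where $N$ is Poisson with mean $c$. Thus $\langle X\rangle=0$ and $\langle X^2\rangle=2h$. Shifting $z$ by $\zeta$ in Eq.~(\ref{eq:LK}) gives
\begin{equation}
\epsilon=e^{-C}Y,\qquad Y=\langle e^{-\zeta X}K(X)\rangle,
\end{equation}
with $C=c\,(t\coth t-1+a\zeta)$. Let $w_j=(t/\pi j)^2$ for $j\ge1$. The sums of $w_j$, $w_j^2$ and $w_j^3$ are $t^2/6$, $t^4/90$ and $t^6/945$. The product formula for $\sinh t$ and the Cauchy-Schwarz inequality give
\begin{align}
\frac h4-C&=c\sum_j\Big[3w_j-\frac{2w_j}{1+w_j}-\ln(1+w_j)\Big]\notag\\
&>\frac{5c}2\sum_j\frac{w_j^2}{1+w_j}\ge\sigma h,\notag\\
\sigma&\equiv\frac{a^2}{288\,(1+a^2/42)} .
\end{align}
In view of Eq.~(\ref{eq:LR}), strict inequality in Eq.~(\ref{eq:main}) will follow from
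\begin{equation}
Y\ge e^{-\sigma h}M(h).
\label{eq:goal}
\end{equation}
We prove this by Jensen's inequality for large jumps, and by Fourier analysis for small ones.

We first need bounds on $M$ and $K$. The product formula for $\cosh\pi k$ shows that $\hat K=\langle e^{-vk^2}\rangle$, where $v$ is a sum of independent exponential variables with total mean $4+\pi^2/2<9$. Hence $M=\langle\sqrt{\pi/(h+v)}\rangle$. The averaged function is convex in $v$ and concave in $v^{-1/2}$, and $M(0)=\ln2$. Therefore
\begin{equation}
\sqrt{\frac\pi{h+9}}\le M(h)\le\sqrt{\frac\pi{h+h_0}},
\label{eq:M}
\end{equation}
with $h_0=\pi/(\ln2)^2\in(6.5,6.54)$. Likewise $K(s)=\langle\sqrt{\pi/v}\,e^{-s^2/4v}\rangle$, so $\ln K$ is convex in $s^2$. Two uses of Jensen's inequality give
\begin{equation}
Y\ge\exp\langle\ln K(X)\rangle\ge K(\sqrt{2h}).
\label{eq:Jen}
\end{equation}
The tangent at $s^2=0$ and Eq.~(\ref{eq:kmom}) give $K(\sqrt{2h})\ge e^{-0.111h}\ln2$. For $s\ge0$ we also have $K(s)\ge\half(1+s)e^{-s/2}$, because $(1+e^s)\ln(1+e^{-s})\ge1$.

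Suppose that $\sigma\ge1/20$. It is then enough that $K(\sqrt{2h})\ge e^{-h/20}M(h)$. For $h\le3.5$, this follows from the tangent bound and $0.122h\le\ln(1+h/h_0)$. The last inequality holds at both ends of the interval, and so throughout by concavity. For $h\ge3.5$, we have $s=\sqrt{2h}>2.6$, and it suffices that
\begin{equation}
\Phi(s)=\frac{s^2}{40}-\frac s2+\ln(1+s)+\frac12\ln\frac{s^2+13}{8\pi}\ge0 .
\end{equation}
Now $\Phi(2.6)>0.02$, and
\[
\Phi'+\frac12=\frac s{20}+\frac1{1+s}+\frac s{s^2+13}.
\]
On $[2.6,5]$ the first two terms sum to more than $0.39$ and the third exceeds $0.13$. For $s\ge5$ the sum exceeds $s/20+1.48/s>0.54$. Thus $\Phi$ increases, and Eq.~(\ref{eq:goal}) holds.

Suppose instead that $\sigma<1/20$. Then $a^2<439\sigma$ and $a<4.7$. Since $\zeta$ increases with $a$, we have $\zeta<0.169$. Using $e^{-\zeta X}\ge1-\zeta X$ and Eq.~(\ref{eq:F}), we obtain
\begin{align}
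M-Y&\le2\int_0^\infty\hat K\,\Gamma\,dk,\notag\\
\Gamma&=e^{-B}-e^{-\alpha}(\cos y+\chi\sin y).
\label{eq:Gam}
\end{align}
Here $\theta=ak$, $B=hk^2=c\theta^2/2$, $\alpha=c(1-\cos\theta)$, $y=c(\theta-\sin\theta)$, and $\chi=-\zeta\hat K'/\hat K$. Since $0\le-\hat K'/\hat K\le\pi+2$, we have $0\le\chi<0.87$. We claim that
\begin{equation}
\Gamma\le\theta^2\min\Big\{\frac B{18e},\frac1{16}\Big\}.
\label{eq:point}
\end{equation}

The proof uses $\alpha\le B$, $y\le B\theta/3$ and $y\le2B/\pi$. The last of these restates $\theta-\sin\theta\le\theta^2/\pi$. If $y\le\pi/2$, then
\[
\Gamma\le e^{-B}(1-\cos y)\le\theta^2B^2e^{-B}/18,
\]
which implies Eq.~(\ref{eq:point}). If $y>\pi/2$, then $B>\pi^2/4$, so $e^{-B}<\min\{0.085,\,0.035B\}$. The quantity $Z=-\cos y-\chi\sin y$ is at most $\min\{y-\frac\pi2,1\}$ for $y\le\pi$, and is always below $1.33$. Hence
\begin{equation}
Z\le\min\{y-\tfrac\pi2,\ 1.33\},\qquad Z\le0.43y\le0.274B .
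\label{eq:Z}
\end{equation}
We must bound $\Gamma=e^{-B}+e^{-\rho y}Z$, where $\rho=(1-\cos\theta)/(\theta-\sin\theta)$.

For $\theta\le\pi$, the inequality $\tan\frac\theta2\ge\frac\theta2$ gives $\rho\ge2/\theta$. Maximizing over $y$ and then over $\theta$,
\[
e^{-\rho y}Z\le\frac{\theta}{2e}e^{-\pi/\theta}\le\frac{\theta^2}{2\pi e^2}<0.022\,\theta^2 .
\]
Also $e^{-B}\le(2y/\pi)^2e^{-B}\le4\theta^2B^2e^{-B}/9\pi^2<0.025\,\theta^2$. Thus $\Gamma<0.047\,\theta^2$, which implies Eq.~(\ref{eq:point}) because $B>\pi^2/4$.

On $[\pi,2\pi]$ the function $\rho$ decreases, with $\rho(4)>0.347$ and $\rho(4.8)>0.157$. Whenever $\rho\ge\rho_0$ with $0\le\rho_0\le3/4$, Eq.~(\ref{eq:Z}) gives two bounds,
\begin{align*}
\Gamma&\le0.085+1.33\,e^{-2.9\rho_0},\\
\Gamma/B&\le0.035+0.274\,e^{-\pi\rho_0/2}.
\end{align*}
Their values, rounded up, are as follows.
\begin{center}
\begin{tabular}{c|c|cc|cc}
$\theta$&$\rho_0$&$\Gamma\le$&$\frac{\theta^2}{16}\ge$&$\frac\Gamma B\le$&$\frac{\theta^2}{18e}\ge$\\[2pt]\hline
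$[\pi,4]$&0.347&0.58&0.61&0.195&0.201\\
$[4,4.8]$&0.157&0.93&1.00&0.31&0.32\\
$[4.8,\infty)$&0&1.42&1.44&0.31&0.47
\end{tabular}
\end{center}
This proves Eq.~(\ref{eq:point}).

Inserting Eq.~(\ref{eq:point}) into Eq.~(\ref{eq:Gam}), and using Eq.~(\ref{eq:kmom}) and $a^2<439\sigma$, we find $M-Y\le\sigma\min\{0.39h,\,2.11\}$. By Eq.~(\ref{eq:M}), the goal~(\ref{eq:goal}) follows if
\begin{equation}
\min\{0.39h,\,2.11\}\le R\equiv\frac{1-e^{-\sigma h}}{\sigma}\sqrt{\frac\pi{h+9}} .
\end{equation}
The function $R$ decreases with $\sigma$, so for $h\le250$ we may set $\sigma=1/20$. Then $R/h$ decreases with $h$ and exceeds $0.40$ at $h=5.5$, which settles $h\le5.5$. Moreover, $dR/dh$ has the sign of the concave function $h+9-10(e^{h/20}-1)$, so $R$ first rises and then falls. It exceeds $2.2$ at $h=5.5$ and at $h=250$, and hence in between.

Finally, let $h>250$. If $\sigma\le1/\sqrt{2h}$, then $R\ge(1-e^{-11})\sqrt{2\pi h/(h+9)}>2.4$. Otherwise Eq.~(\ref{eq:Jen}) gives $Y\ge e^{-\sqrt{h/2}}\ge e^{-\sigma h}M$. This completes the proof of Eq.~(\ref{eq:main}).

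A real system has finitely many parts, and can exceed linear response. However, for any independent parts with hystereses $h_i$,
\begin{equation}
A\le A_{\LR}(h)+\frac1{16}\sum_ih_i^2 .
\label{eq:finite}
\end{equation}
We derive this by the standard device of Poissonization~\cite{LeCam}. Let $\psi_i=m_i[e^{iks}]$ and $\omega_i(da)=a\sinh\frac a2\,m_i(da)$. Equation~(\ref{eq:mom}) shows that $\omega_i$ has mass $h_i$ and that $\psi_i-1=\int\omega_i(da)\,\G_a[e^{iks}]$. Thus $\prod_ie^{\psi_i-1}$ is the transform of an infinitely divisible experiment with hysteresis $h$. Since $|\psi_i|\le1$, and $|\psi_i-1|\le uh_i$ by Eq.~(\ref{eq:G}),
\begin{equation}
\Big|\prod_i\psi_i-\prod_ie^{\psi_i-1}\Big|\le\frac12\sum_i|\psi_i-1|^2\le\frac{u^2}2\sum_ih_i^2 .
\end{equation}
Integrating against $\hat K$, and using Eqs.~(\ref{eq:kmom}) and~(\ref{eq:main}), gives Eq.~(\ref{eq:finite}). We do not claim that the constant $1/16$ is optimal.

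These results fix the price of a reliable arrow. As $\epsilon\to0$, the sharp bounds $A_1$, $A_2$ and $A_{\LR}$ require
\begin{equation}
\frac{h}{\ln(1/\epsilon)}\gtrsim
\begin{cases}
1&\text{for any experiment,}\\
2&\text{for out-and-back protocols,}\\
4&\text{for infinitely divisible work.}
\end{cases}
\end{equation}
For example, to reach $A=0.99\ln2$, the bounds of Ref.~\cite{FC} demand only $h\approx5$. The true minima in the three cases are about $7$, about $10.5$, and more than $15.7$.

The same limits bear on molecular machines. Feng and Crooks estimated the cost of a directed cycle by assuming that the machine remains in the linear regime. For a cycle made of many small, independent stages, that assumption is unnecessary: their curve gives the least possible cost, whatever the fluctuations of each stage. By Eq.~(\ref{eq:finite}), a machine with independent stages can beat the curve by $\delta$ only if some stage has hysteresis at least $16\delta/h$. To do better than linear response, a machine must therefore either correlate its stages or concentrate dissipation in a decisive stroke.

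\end{document}
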